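# A short proof that Independent Set is FPT in even-hole-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Husić, Thomassé and Trotignon proved that finding an independent set of size $k$ in an even-hole-free graph is fixed-parameter tractable. We give a short, self-contained proof, consisting of one branching procedure justified by one parity argument. The running time is $2^{O(k^2\log k)}n^2$.

## 1. Introduction

A *hole* is an induced cycle with at least four vertices. A graph is *even-hole-free* if all its holes have odd length.

**Previous results.** Finding an independent set of size $k$ is W[1]-hard in graphs with no induced $C_4$ [1]. Husić, Thomassé and Trotignon [4] proved that it is fixed-parameter tractable (FPT) in even-hole-free graphs, with running time $O(f(k)n^3)$ for an unspecified function $f$. I know of no other proof of their theorem. Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl [2] later gave a quasi-polynomial algorithm, even for the weighted problem. It rests on a long structural argument, and its running time does not imply fixed-parameter tractability. To my knowledge, polynomial-time solvability is open.

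The proof in [4] first reduces the problem to choosing one vertex from each of $k$ cliques. It then computes two augmenting trees, proves a structure theorem for the resulting "bi-trees", solves the basic pieces with an algorithm for chordal graphs, and proves that the partial solutions can be glued together.

**What is new.** We keep the first reduction and replace everything after it by a three-step procedure. This proves the full theorem of [4], with an explicit running time that is quadratic in $n$.

**Theorem 1.** *Given an even-hole-free graph $G$ with $n$ vertices and an integer $k\ge 2$, one can find an independent set of size $k$, or report that none exists, in time $2^{O(k^2\log k)}n^2$.*

The idea is to shrink the $k$ cliques until there are no edges between them. An attempt to separate two cliques either separates some pair or leads to a third clique. These successive attempts trace an induced path, and a parity argument shows that they never need to return to an earlier clique.

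The whole proof is in Sections 2 and 3, and it uses no outside result. Section 4 is not needed for Theorem 1. It gives a new by-product of the same idea: the classical domination rule alone yields a kernel.

**Credit.** The reduction to $k$ cliques is from [4]; we carry it out with an argument of Wagon [7]. Branching on a family of cliques is also used in [1]. Lemma 1 is folklore. Lemma 3 is a special case of the known fact that even wheels contain even holes (see [6]). Growing an induced path one vertex at a time is in the spirit of Gyárfás [3].

## 2. Three observations

Throughout, $G$ is even-hole-free. We write $N[S]$ for the set of vertices that lie in $S$ or have a neighbour in $S$. A vertex is *complete* to a set if it is adjacent to all its members. If $P$ is a path, possibly empty, then $Pa$ denotes $P$ followed by the vertex $a$.

**Lemma 1.** *If $u,v$ are adjacent and $B$ is a clique, then one of $N[u]\cap B$ and $N[v]\cap B$ contains the other.*

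*Proof.* Otherwise $B$ contains vertices $b\in N[u]\setminus N[v]$ and $b'\in N[v]\setminus N[u]$, and $u,b,b',v$ is a hole of length four. ∎

**Lemma 2.** *In time $O(kn^2)$ one can find an independent set of size $k$ or a partition of $V(G)$ into at most $\binom k2$ cliques.*

*Proof.* Grow an independent set $I$, starting from $I=\emptyset$. For $u\in I$ let $C_u=\{v: N[v]\cap I=\{u\}\}$. If some vertex lies outside $N[I]$, add it to $I$. Otherwise, if some $C_u$ contains two non-adjacent vertices, replace $u$ by them. Each move takes time $O(n^2)$ and increases $|I|$ by one.

Suppose we get stuck with $|I|\le k-1$. Then each $C_u$ is a clique. Every other vertex is a common neighbour of two vertices of $I$, and the common neighbours of two non-adjacent vertices form a clique because $G$ has no induced $C_4$. So at most $(k-1)+\binom{k-1}2=\binom k2$ cliques cover $V(G)$. Make them disjoint. ∎

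**Lemma 3.** *Let $Q$ be an induced path with last vertex $a$. Let $\{x,y,z\}$ be a triangle disjoint from $Q$ whose only edges to $Q$ are $ya$ and $za$. If a vertex $b\notin N[y]$ is adjacent to $x$ and $z$, then $b\notin N[Q]$.*

*Proof.* We have $b\notin Q$, since $x$ has no neighbour in $Q$. Suppose $b$ has a neighbour in $Q$. Let $Z$ be the induced path that goes from $b$ to its last neighbour on $Q$ and then follows $Q$ to $a$. Then $Z\cup\{x,y\}$ induces a hole. So $Z$ has an odd number of vertices, and hence at least three. But then $Z\cup\{z\}$ induces an even hole. ∎

## 3. Proof of Theorem 1

Apply Lemma 2. We may assume that it returns a partition. An independent set of size $k$ meets $k$ different parts, so we try each of the at most $k^{2k}$ choices of $k$ parts $X_1,\dots,X_k$.

We call these cliques *lists*. The algorithm deletes vertices from the lists, but never changes $G$. A *solution* is an independent set $\{y_1,\dots,y_k\}$ with each $y_i$ in the current list $X_i$. Two lists *touch* if there is an edge between them. Since lists only shrink, two lists that stop touching never touch again.

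An induced path $P$ is a *tail* for a pair $(A,B)$ of disjoint cliques if

$$Pa \text{ is an induced path for every } a\in A, \qquad\text{and}\qquad B\cap N[P]=\emptyset .$$

The empty path is a tail for every pair. A tail remains a tail when $A$ and $B$ shrink.

### The algorithm

The following procedure is given a tail $P$ for $(X_i,X_j)$. It returns only when $X_i$ and $X_j$ do not touch. A branch of the computation is abandoned as soon as a list becomes empty.

> **Separate**$(P,i,j)$
>
> 1. Delete from $X_i$ every vertex that is complete to $X_j$. If $X_i$ and $X_j$ do not touch, return.
>
> 2. Let $T=X_j\cap N[X_i]$. Choose $a\in X_i$ complete to $T$, and choose $x\in X_j\setminus T$.
>
> 3. Branch over the following options, where $\ell\ne j$ ranges over the indices such that $x$ has a neighbour in $X_\ell$. Then go back to step 1.
>    - **(A)** Set $X_j:=X_j\setminus T$.
>    - **(B$_\ell$)** Set $X_j:=T$ and $X_\ell:=X_\ell\setminus N[T]$.
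>    - **(C$_\ell$)** Set $X_j:=T$ and $X_\ell:=X_\ell\setminus N[Pa]$, and call Separate$(Pa,j,\ell)$.

In step 2, the vertex $a$ exists because the neighbourhoods in $X_j$ of the vertices of $X_i$ are nested, by Lemma 1. The vertex $x$ exists because $a$ survived step 1. In (C$_\ell$), every vertex of $T$ is adjacent to $a$ and lies outside $N[P]$, so $Pa$ is a tail for the new pair $(X_j,X_\ell)$.

The algorithm calls Separate$(\emptyset,i,j)$ for all pairs $i<j$ in turn. If a branch reaches the end, its lists are non-empty and no two touch, so we output one vertex from each list. If no branch reaches the end, for any choice of the $k$ parts, we report that there is no independent set of size $k$.

### Every branch is short

Options (A) and (B$_\ell$) each make a touching pair of lists stop touching, namely $\{i,j\}$ and $\{j,\ell\}$ respectively. Together they are therefore used at most $\binom k2$ times on a branch.

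We claim that a call made in (C$_\ell$) is the first call for the unordered pair $\{j,\ell\}$. No call for this pair has finished, because $X_j$ and $X_\ell$ touched at the start of step 3. It remains to consider the calls in progress. The path $Pa$ contains a vertex from the original clique of every index that occurs in these calls, except $j$. If $\ell$ were one of those indices, then $X_\ell\setminus N[Pa]$ would be empty and the branch would be abandoned before the call. This proves the claim, so options (C$_\ell$) make at most $\binom k2$ calls on a branch.

Hence a branch executes step 3 at most $2\binom k2+1\le k^2$ times, with fewer than $2k$ options each time. There are at most $(2k)^{k^2}$ branches, and each takes time $O(k^2n^2)$. Including the choice of the $k$ parts, the total time is $2^{O(k^2\log k)}n^2$.

### Some branch keeps a solution

Step 1 deletes no vertex of a solution. It remains to show that if a solution exists before step 3, then one exists after the deletions of some option.

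If some solution avoids $T$, use (A). Otherwise, take a solution $Y=\{y_1,\dots,y_k\}$, so that $y_j\in T$. Replacing $y_j$ by $x$ cannot give a solution, because that solution would avoid $T$. So $x$ is adjacent to $y_\ell$ for some $\ell\neq j$.

If $y_\ell$ has no neighbour in $T$, then (B$_\ell$) keeps $Y$.

Otherwise, let $z\in T$ be a neighbour of $y_\ell$. Then $z\ne y_j$, and $\{x,y_j,z\}$ is a triangle in $X_j$. Since $P$ is a tail, the only edges from this triangle to $Pa$ are $y_ja$ and $za$. The vertex $y_\ell\notin N[y_j]$ is adjacent to $x$ and $z$. By Lemma 3, $y_\ell\notin N[Pa]$, so the deletions in (C$_\ell$) keep $Y$.

Thus, if a solution exists initially, some branch always has a solution. That branch is never abandoned, so it reaches the end. This proves Theorem 1. ∎

**Remark.** Lemmas 1 and 2 use only that $G$ has no induced $C_4$. In the proof of Lemma 3, the vertex $z$ has exactly four neighbours $b,x,y,a$ on the hole $Z\cup\{x,y\}$, and they are consecutive. So Theorem 1 holds for every graph with no induced $C_4$ in which no vertex outside a hole has exactly four neighbours on it, all consecutive. This includes all ($C_4$, even wheel)-free graphs. The same is true of Theorem 2 below.

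## 4. A by-product: domination gives a kernel

A vertex $v$ *dominates* a vertex $u\neq v$ if $N[u]\subseteq N[v]$. Deleting $v$ then preserves the independence number $\alpha(G)$, since $u$ can replace $v$ in any independent set.

For $k\ge1$, put $c=\binom{k+1}2$, $s_0=1$ and $s_{r+1}=(s_r+1)^c+1$. Let $F(k)=c\,s_{2k}$. Since $s_{r+1}+1\le (s_r+1)^{c+1}$, we have $F(k)\le c\,2^{(c+1)^{2k}}$.

**Theorem 2.** *If $G$ is even-hole-free, $\alpha(G)\le k$, and no vertex dominates another, then $|V(G)|<F(k)$.*

This gives a second FPT algorithm, which is slower in $k$ but very easy to state. While $G$ has at least $F(k)$ vertices, delete a vertex that dominates another, or an arbitrary vertex if there is none. Then use brute force. An arbitrary deletion is safe because at that moment $\alpha(G)\ge k+1$, by Theorem 2.

*Proof.* By Lemma 2, partition $V(G)$ into cliques $X_1,\dots,X_c$, some possibly empty. It suffices to show that $G$ has no clique of size $s_{2k}$.

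**Claim.** *Let $s\ge1$, and let $K$ be a linearly ordered clique with more than $(s+1)^c$ vertices. Then there are $v_0<\dots<v_{s+1}$ in $K$ and a clique $\{b_1,\dots,b_s\}$ disjoint from $K$ such that $v_ib_j$ is an edge exactly when $i\le j$.*

We follow Seidenberg's proof [5] of the Erdős–Szekeres theorem. For $v\in K$, let $h_\ell(v)$ be the largest number of terms in an increasing sequence in $K$ that ends at $v$ and along which the sets $N[\cdot]\cap X_\ell$ strictly decrease.

Let $u<v$ be in $K$. Since $v$ does not dominate $u$, some $X_\ell$ meets $N[u]\setminus N[v]$. Lemma 1 gives $N[u]\cap X_\ell\supsetneq N[v]\cap X_\ell$, so $h_\ell(u)<h_\ell(v)$. Thus the vectors $(h_1(v),\dots,h_c(v))$ are distinct, and some entry is at least $s+2$.

Take a corresponding index $\ell$ and sequence $v_0<\dots<v_{s+1}$. For $1\le j\le s$, choose $b_j\in (X_\ell\cap N[v_j])\setminus N[v_{j+1}]$. Then $b_j\in N[v_i]$ exactly when $i\le j$. Also $b_j\notin K$, since $K\subseteq N[v_{s+1}]$. This proves the claim.

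A *ladder of order $m$* is a pair of disjoint cliques $(\{a_1,\dots,a_m\},\{x_1,\dots,x_m\})$ in which $a_ix_j$ is an edge exactly when $i\le j$. Suppose $G$ has a clique of size $s_{2k}$. The claim gives a ladder of order $s_{2k-1}$, and the empty path is a tail for it.

Now suppose a ladder of order $s_{r+1}$ has a tail $P$. Apply the claim with $s=s_r$ to its second clique, ordered $x_1<x_2<\cdots$. Write $v_1=x_p$ and put $a=a_p$. Then $a$ is adjacent to $v_1,\dots,v_{s+1}$ and not to $v_0$. Lemma 3, with $Q=Pa$ and $(x,y,z)=(v_0,v_{s+1},v_1)$, shows that no $b_j$ lies in $N[Pa]$. Hence $Pa$ is a tail for the ladder $(\{v_1,\dots,v_s\},\{b_1,\dots,b_s\})$, which has order $s_r$.

After $2k-1$ such steps we have an induced path $P$ with $2k-1$ vertices and a vertex outside $N[P]$. This vertex and $k$ alternate vertices of $P$ form an independent set of size $k+1$, a contradiction. ∎
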